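\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Xb}{\overline{X}}

\title{Approximation of the invariant measure of a jump equation in total
variation distance (a proof without Malliavin calculus)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Bally and Qin proved that the truncated Euler scheme with decreasing steps
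$\gamma_n$ for a dissipative, elliptic jump equation converges to the invariant
measure in total variation distance. Their bound is $\gamma_n^{1-\varepsilon}$
plus an exponentially small term due to the starting point. We give a short,
self-contained proof of this theorem. A one-step recursion shows that the law of
the scheme is a smooth measure plus a remainder of mass $O(\gamma_n)$, and a
convolution then turns the Wasserstein estimate into a total variation estimate.
The only integration by parts takes place on $\R^d$. The proof also removes the
logarithmic growth requirement from the non-degeneracy hypothesis.

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of Bally and Qin
\cite[Theorem 4.1]{BQ}. The theorem concerns the invariant measure $\nu$ of the
equation
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\int_{\R^d}c(z,X_{s-})\,N(dz,ds),
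\end{equation}
driven by a Poisson point measure $N$. Computing invariant measures by an Euler
scheme with decreasing steps goes back to Lamberton and Pag\`es \cite{LP} for
diffusions and to Panloup \cite{Pa} for L\'evy driven equations. Total variation
rates for diffusions are due to Pag\`es and Panloup \cite{PP}. We refer to
\cite{CJXX} for stable noise and to \cite{ABCK} for Wasserstein rates in a
general framework which allows jumps.

Let $\Xb_n$ be the truncated Euler scheme for \eqref{sde} after $n$ steps
$\gamma_1,\dots,\gamma_n$, and let $\Gamma_n=\gamma_1+\dots+\gamma_n$. The theorem
states that, for every $\varepsilon>0$,
\[
d_{TV}(\Law(\Xb_n),\nu)\le C_\varepsilon\Big(\gamma_n^{1-\varepsilon}
+e^{-\frac\theta2\Gamma_n}\int_{\R^d}|x-y|\,\nu(dy)\Big),
\]
where $\theta$ is the dissipativity constant. The proof in \cite{BQ} checks an
abstract criterion for semigroups by means of Malliavin calculus for jump
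processes. Its main obstacle is that the tangent flow of the scheme need not be
invertible. To get around it, that proof introduces an auxiliary equation with a
Gaussian term, estimates Malliavin--Sobolev norms of all orders and inverse
moments of covariance matrices, and compares the covariance matrix of the scheme
with that of the solution. We need none of these tools, and we use no lemma from
\cite{BQ}.

Let us describe the argument. Fix an integer $k$. Our goal is to write, uniformly
in $n$ and $x$,
\begin{equation}\label{goal}
\Law(\Xb_n)=p_n+q_n,\qquad \|p_n\|_k\le C,\qquad q_n(\R^d)\le C\gamma_n,
\end{equation}
where $\|\cdot\|_k$ measures $k$ derivatives in $L^1$. We single out a family of
\emph{regularizing} jumps. They occur at a finite rate $\lambda$, which we may
take as large as we wish. A step of length $\gamma$ is then of one of three types.
\begin{enumerate}
\item It contains a regularizing jump. Then the new law is smooth, whatever the
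old one was.
\item It contains no such jump, and its Jacobian matrix has a controlled inverse.
Then $\|\cdot\|_k$ is multiplied on average by at most $1+C_k\gamma$, where $C_k$
does not depend on $\lambda$.
\item Neither of these holds. This has probability $O(\gamma^2)$, essentially
because a single jump cannot make the Jacobian matrix singular.
\end{enumerate}
The probability of having no regularizing jump is $e^{-\lambda\gamma}$. For large
$\lambda$ this factor beats the growth in the second case and damps the mass
produced in the third case, which gives \eqref{goal}. After that, the exact
solution is needed only for a standard Wasserstein estimate.

Several ingredients come from earlier work. The closest is Fournier's paper
\cite{F}. There, smooth densities for one-dimensional jump equations are obtained
from one well-chosen jump and from the propagation of a norm equivalent to
$\|\cdot\|_k$. Bena\"im and Tough \cite{BT} prove smoothness of invariant
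measures on compact manifolds by splitting a kernel into a part which creates
regularity and a part which preserves it. A similar balance between a jump rate
and a growth rate appears in L\"ocherbach \cite{L}. Passing from a weak distance
to total variation by a convolution of high order is also a known device; see
\cite{BCP,CW} and \cite{BQ} itself. What we add is the treatment of the possibly
singular Euler step (Lemma \ref{lem:other}) and the resulting decomposition
\eqref{goal} (Proposition \ref{prop:dec}).

Section \ref{sec:abs} contains two general lemmas on measures. Section
\ref{sec:eq} gives the hypotheses and the theorem. Section \ref{sec:step} studies
one step of the scheme, and Section \ref{sec:proof} proves the theorem. A
numerical lemma is proved in the Appendix.

\section{Abstract framework}\label{sec:abs}

In this section all measures are finite and non-negative. We write
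$\rho(f)=\int f\,d\rho$, so that $\rho(1)$ is the total mass, and $\Phi_*\rho$ for
the image of $\rho$ under $\Phi$. Let $C_b^\infty$ be the space of smooth
functions on $\R^d$ which are bounded together with each of their derivatives. For
probability measures we use the distances
\[
W_1(\rho,\rho')=\sup_{\mathrm{Lip}(f)\le1}|\rho(f)-\rho'(f)|,\qquad
d_{TV}(\rho,\rho')=\sup_{\|f\|_\infty\le1}|\rho(f)-\rho'(f)|.
\]
The second supremum is unchanged if we restrict it to $f\in C_b^\infty$. For an
integer $k\ge1$ we set
\[
\|\rho\|_k=\sup\big\{|\rho(\partial^\alpha f)|:\ |\alpha|\le k,\
f\in C_b^\infty,\ \|f\|_\infty\le1\big\}\in[0,\infty].
\]
Integration by parts shows that $\|\rho\|_k<\infty$ if $\rho$ has a smooth density
with compact support. It is clear from the definition that $\|\cdot\|_k$ is
subadditive, and that a bound on $\|\cdot\|_k$ passes to mixtures.

\subsection{From Wasserstein distance to total variation distance}

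\begin{lemma}\label{lem:smooth}
Let $\rho_n,\nu$ be probability measures with $W_1(\rho_n,\nu)\to0$. Suppose that
$\rho_n=p_n+q_n$, where $\|p_n\|_k\le K$ for all $n$ and $q_n(1)\to0$. Then, for
all $n$ and all $\delta>0$,
\[
d_{TV}(\rho_n,\nu)\le C\big(K\delta^k+q_n(1)+\delta^{-1}W_1(\rho_n,\nu)\big),
\]
with $C$ depending only on $k$ and $d$.
\end{lemma}

\begin{proof}
Fix a smooth probability density $\phi$ supported in the unit ball, and put
$Tf(y)=\int f(y-\delta u)\phi(u)\,du$. Take $f\in C_b^\infty$ with
$\|f\|_\infty\le1$, and let $g=(I-T)^kf$. Then $\|g\|_\infty\le2^k$. Since
\[
(I-T)f(y)=\delta\int\!\!\int_0^1(u\cdot\nabla)f(y-t\delta u)\,dt\,\phi(u)\,du,
\]
the function $g$ is $\delta^k$ times an average of translates of functions
$(u_1\cdot\nabla)\cdots(u_k\cdot\nabla)f$ with $|u_i|\le1$. Therefore
\[
|\rho_n(g)|\le d^kK\delta^k+2^kq_n(1),
\]
and letting $n\to\infty$ gives $|\nu(g)|\le d^kK\delta^k$. On the other hand,
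\[
f-g=\sum_{j=1}^k(-1)^{j+1}\binom kjT^jf
\]
is Lipschitz with constant at most $2^k\|\nabla\phi\|_{L^1}/\delta$. Hence
$|\rho_n(f-g)-\nu(f-g)|\le C\delta^{-1}W_1(\rho_n,\nu)$. We add the three
estimates.
\end{proof}

\subsection{Change of variables}

\begin{lemma}\label{lem:cv}
There are constants $C$ and $\ell\in\mathbb N$, depending only on $k$ and $d$,
with the following property. Let $U\subset\R^d$ be open, and let $\Phi:U\to\R^d$
be a smooth map whose derivatives of each order $\ge1$ are bounded. Suppose that,
everywhere on $U$, the Jacobian matrix $\nabla\Phi$ is invertible and
\[
\|(\nabla\Phi)^{-1}\|\le R,\qquad
\|\partial^\beta(\nabla\Phi-I)\|\le S\quad\text{for }0\le|\beta|\le k.
\]
If $U=\R^d$, or if $\rho$ has compact support in $U$, then
\[
\|\Phi_*\rho\|_k\le\big(1+CS(1+R+S)^\ell\big)\|\rho\|_k.
\]
\end{lemma}

\begin{proof}
Put $A=(\nabla\Phi)^{-1}$ and $H=A-I$. Take $f\in C_b^\infty$ with
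$\|f\|_\infty\le1$, and let $F=f\circ\Phi$. The chain rule gives
\[
(\partial_jf)\circ\Phi=\partial_jF+\sum_iH_{ij}\,\partial_iF.
\]
We iterate this identity, and then move the derivatives outside by means of
$g\,\partial_iG=\partial_i(gG)-(\partial_ig)G$. For $|\alpha|\le k$ we obtain
\begin{equation}\label{div}
(\partial^\alpha f)\circ\Phi
=\partial^\alpha F+\sum_{|\beta|\le k}\partial^\beta(g_{\alpha\beta}F).
\end{equation}
Here each $g_{\alpha\beta}$ is a universal polynomial, without constant term, in
the entries of $H$ and their derivatives of order at most $k$.

We have $H=-A(\nabla\Phi-I)$ and
$\partial_iA=-A\,[\partial_i(\nabla\Phi-I)]\,A$. So $g_{\alpha\beta}$ is a
universal polynomial in the entries of $A$ and of the matrices
$\partial^{\beta'}(\nabla\Phi-I)$, $|\beta'|\le k$, and every monomial contains at
least one entry of the second kind. It follows that
\[
\sum_\beta\|g_{\alpha\beta}\|_\infty\le CS(1+R+S)^\ell .
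\]
If $U=\R^d$, the functions $F$ and $g_{\alpha\beta}F$ belong to $C_b^\infty$, and
we conclude by integrating \eqref{div} against $\rho$. In the other case we first
multiply these functions by a smooth cutoff $0\le\chi\le1$ which has compact
support in $U$ and equals $1$ near the support of $\rho$.
\end{proof}

\section{The jump equation and the main result}\label{sec:eq}

\subsection{Hypotheses}

In \eqref{sde} the coefficients are $b:\R^d\to\R^d$ and
$c:\R^d\times\R^d\to\R^d$, and $N$ has intensity $\mu(dz)\,ds$. Let $\mathcal I$
be the class of functions $\R^d\to[0,\infty)$ which belong to $L^p(\mu)$ for every
$1\le p<\infty$.

\begin{hypothesis}[Regularity]\label{H1}
The coefficients are smooth, and the derivatives of $b$ of each order $\ge1$ are
bounded. We have $|c(z,x)|\le\bar c(z)$ for some $\bar c\in\mathcal I$. For all
multi-indices $\alpha,\beta$, the function
$\sup_x|\partial_z^\alpha\partial_x^\beta c(z,x)|$ is dominated by an element of
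$\mathcal I$.
\end{hypothesis}

\begin{hypothesis}[Invertibility]\label{H2}
The matrix $I+\nabla_xc(z,x)$ is always invertible, and
\[
\|\nabla_xc(z,x)(I+\nabla_xc(z,x))^{-1}\|\le\breve c(z)
\qquad\text{for some }\breve c\in\mathcal I.
\]
\end{hypothesis}

\begin{hypothesis}[Ellipticity]\label{H3}
For some measurable $\underline c\ge0$ and all $z,x,\zeta\in\R^d$,
\[
\sum_{j=1}^d\langle\partial_{z_j}c(z,x),\zeta\rangle^2\ge\underline c(z)|\zeta|^2.
\]
\end{hypothesis}

\begin{hypothesis}[Intensity]\label{H4}
The measure $\mu$ has a smooth positive density $h$, and
$\mu\{\underline c>0\}=\infty$.
\end{hypothesis}

\begin{hypothesis}[Dissipativity]\label{H5}
For all $x,y,z$,
\[
\langle x-y,b(x)-b(y)\rangle\le-\bar b|x-y|^2,\qquad
|c(z,x)-c(z,y)|\le\bar c(z)|x-y|.
\]
Moreover $\theta:=2\bar b-2\bar c_1-\bar c_2>0$, where
$\bar c_p=\int\bar c^{\,p}\,d\mu$.
\end{hypothesis}

\begin{hypothesis}[Time steps]\label{H6}
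We have $1\ge\gamma_n\downarrow0$, $\Gamma_n=\sum_{i\le n}\gamma_i\to\infty$, and
\[
\overline\omega:=\limsup_{n\to\infty}
\frac{\gamma_n-\gamma_{n+1}}{\gamma_{n+1}^2}<\frac\theta2.
\]
\end{hypothesis}

\begin{remark}
These are the assumptions of \cite[Theorem 4.1]{BQ}, except that Hypothesis
\ref{H4} is weaker. In \cite{BQ} the derivatives of $\ln h$ must be bounded, and
one requires
\begin{equation}\label{log}
\liminf_{u\to\infty}\frac{\overline\mu\{\underline c\ge1/u\}}{\ln u}=\infty,
\end{equation}
where $\overline\mu\le\mu$ is the restriction of $\mu$ to a union of annuli.
Clearly \eqref{log} implies $\mu\{\underline c>0\}=\infty$.
\end{remark}

The coefficients are Lipschitz and $\bar c\in L^1(\mu)\cap L^2(\mu)$. By the
classical theory \cite[Chapter IV, \S9]{IW}, equation \eqref{sde} therefore has a
unique solution $X_t(x)$, which is square integrable and Markov. We denote its
semigroup by $P_t$.

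\subsection{The truncated Euler scheme}

Let $B_m=\{|z|\le m\}$ and
\[
\varepsilon_m=\int_{B_m^c}\bar c^{\,2}\,d\mu
+\Big(\int_{B_m^c}\bar c\,d\mu\Big)^2 .
\]
As in \cite{BQ}, the truncation level $M(\gamma)$ is the least $m\in\mathbb N$
with $\varepsilon_m\le\gamma^2$. With $\Gamma_0=0$, the $n$-th step of the scheme
is the random map
\[
\Phi_n(y)=y+\gamma_nb(y)
+\int_{(\Gamma_{n-1},\Gamma_n]}\int_{B_{M(\gamma_n)}}c(z,y)\,N(dz,ds).
\]
These maps are independent. Each involves finitely many jumps, since
$\mu(B_m)<\infty$. We define
\[
\Xb_0=x,\qquad \Xb_n=\Phi_n(\Xb_{n-1}),\qquad \rho_n=\Law(\Xb_n).
\]
Thus $\Xb_n$ is the variable denoted by
$X^{\mathcal P,M_{\mathcal P}}_{\Gamma_n}$ in \cite{BQ}.

\begin{theorem}\label{main}
Under Hypotheses \ref{H1}--\ref{H6}, equation \eqref{sde} has a unique invariant
probability measure $\nu$, and $\nu$ has a finite first moment. For every
$\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $x\in\R^d$
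and all $n\ge1$,
\[
d_{TV}(\rho_n,\nu)\le C_\varepsilon\Big(\gamma_n^{1-\varepsilon}
+e^{-\frac\theta2\Gamma_n}\int_{\R^d}|x-y|\,\nu(dy)\Big).
\]
\end{theorem}

\noindent\textbf{Example.} Take $d=1$, $h=1$, $b(x)=-4x$,
$c(z,x)=\bar c(z)=e^{-z^2}$ and $\gamma_n=1/n$. Then $\overline\omega=1$ and
$\theta=8-2\sqrt\pi-\sqrt{\pi/2}>2$, and the theorem applies with
$\underline c(z)=4z^2e^{-2z^2}$. Condition \eqref{log} fails here, because
$\mu\{\underline c\ge1/u\}=O(\sqrt{\ln u})$.

\medskip
From now on, constants may change from line to line, but they never depend on $n$
or on the starting point $x$.

\section{Regularity of one step of the scheme}\label{sec:step}

\subsection{A regularizing jump}

\begin{lemma}\label{lem:good}
\textbf{(A)} For every $\lambda>0$ there is a smooth, compactly supported function
$\psi:\R^d\to[0,1]$ with $\int\psi\,d\mu=\lambda$ and the following property. If
$Z$ has law $\lambda^{-1}\psi\mu$, then for every $k$,
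\[
\sup_{v,y\in\R^d}\|\Law(v+c(Z,y))\|_k<\infty.
\]
\textbf{(B)} We have $\bar c_2>0$, and $M(\gamma)\to\infty$ as $\gamma\to0$.
\end{lemma}

\begin{proof}
\textbf{(A)} On each ball, $h$ is bounded below by a positive constant. By
Hypothesis \ref{H1}, every derivative of $z\mapsto c(z,y)$ is therefore bounded in
$L^1(dz)$ on that ball, uniformly in $y$. By the Sobolev embedding
$W^{d+1,1}\subset L^\infty$, every such derivative is then bounded on the ball,
uniformly in $y$. Consequently
\[
\sigma(z)=\inf_{y\in\R^d}\ \inf_{|\zeta|=1}|\nabla_zc(z,y)^*\zeta|
\]
is locally Lipschitz, and $O=\{\sigma>0\}$ is open. Hypothesis \ref{H3} gives
$\sigma^2\ge\underline c$, so $\mu(O)=\infty$ by Hypothesis \ref{H4}.

We can thus choose a smooth $\psi:\R^d\to[0,1]$ with compact support in $O$ and
$\int\psi\,d\mu=\lambda$. Let $U$ be a bounded open neighbourhood of this support
with $\overline U\subset O$. On $U$, the maps $z\mapsto v+c(z,y)$ satisfy the
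assumptions of Lemma \ref{lem:cv} with $R=1/\min_{\overline U}\sigma$ and with $S$
independent of $(v,y)$. The density $\lambda^{-1}\psi h$ of $Z$ is smooth with
compact support, so $\|\Law(Z)\|_k<\infty$ and the claim follows.

\textbf{(B)} For every $m$ the open set $O\setminus B_m$ is non-empty, because
$\mu(B_m)<\infty$. On this set $c(\cdot,0)$ has an invertible Jacobian matrix, so
it does not vanish identically there. Hence $\bar c\ge|c(\cdot,0)|>0$ on a
non-empty open subset of $B_m^c$, and $\varepsilon_m>0$ for every $m$. This gives
both assertions.
\end{proof}

\subsection{The other jumps}

It is essential that the constant in the next lemma does not depend on $\mu'$.

\begin{lemma}\label{lem:other}
For every $k$ there is a constant $C_k\ge1$ with the following property. Let
$0<\gamma\le1/C_k$, and let $\mu'\le\mu$ be a finite measure. Let $z_1,\dots,z_J$
be the points of a Poisson point process with intensity $\gamma\mu'$, and put
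\[
\Psi(y)=y+\gamma b(y)+\sum_{i=1}^Jc(z_i,y).
\]
Then there is an event $G$, determined by these points, such that
$\Prob(G^c)\le C_k\gamma^2$ and, for every finite measure $\rho$,
\[
\big\|\E[\mathbf 1_G\,\Psi_*\rho]\big\|_k\le(1+C_k\gamma)\|\rho\|_k.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1 (the event $G$).} Write $\Psi(y)=y+\sum_{i=0}^Ju_i(y)$, with
$u_0=\gamma b$ and $u_i=c(z_i,\cdot)$ for $i\ge1$. Recall that
$(I+D)^{-1}=I-D(I+D)^{-1}$. By Hypotheses \ref{H1} and \ref{H2}, there are a
function $a\in\mathcal I$ and a constant $L_k$ such that, for small $\gamma$, the
numbers $a_0=L_k\gamma$ and $a_i=a(z_i)$, $i\ge1$, satisfy
\begin{equation}\label{ai}
\|\partial^\beta\nabla u_i\|\le a_i\quad(0\le|\beta|\le k),\qquad
\|(I+\nabla u_i)^{-1}\|\le1+a_i
\end{equation}
everywhere on $\R^d$. With indices running from $0$ to $J$, define
\[
S=\sum_ia_i,\qquad Q=\sum_{i\ne j}a_ia_j,\qquad G=\{Q\le1/16\}.
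\]
Let $\bar a=\int a\,d\mu'\le\int a\,d\mu$. The Poisson structure gives
$\E Q=2a_0\gamma\bar a+(\gamma\bar a)^2\le C\gamma^2$. By Markov's inequality,
$\Prob(G^c)\le C\gamma^2$.

\textbf{Step 2 (the Jacobian matrix on $G$).} Let $a_j$ be the largest of the
$a_i$, and let $S'=S-a_j$. Then
\[
SS'=S^2-a_jS\le S^2-\sum_ia_i^2=Q.
\]
On $G$ we therefore have $S'\le1/4$ and $a_jS'\le1/16$, so that
$(1+a_j)S'\le1/2$. Now $\nabla\Psi$ differs from $I+\nabla u_j$ by a matrix of
norm at most $S'$. By \eqref{ai} and the Neumann series, $\nabla\Psi$ is
invertible everywhere, with
\[
\|(\nabla\Psi)^{-1}\|\le2(1+a_j)\le2(1+S).
\]
We also have $\|\partial^\beta(\nabla\Psi-I)\|\le S$ for $|\beta|\le k$. So Lemma
\ref{lem:cv} gives, on $G$,
\[
\|\Psi_*\rho\|_k\le\big(1+CS(1+S)^\ell\big)\|\rho\|_k.
\]

\textbf{Step 3 (averaging).} The cumulants of $S$ are $a_0+\gamma\bar a$ and
$\gamma\int a^p\,d\mu'$, $p\ge2$. Each of them is $O(\gamma)$, uniformly in
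$\mu'\le\mu$. Every moment of positive integer order is a polynomial in the
cumulants without constant term. Hence $\E[S(1+S)^\ell]\le C\gamma$, and we
conclude by taking expectations in Step 2.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The invariant measure and the Wasserstein estimate}

The next lemma is the usual synchronous coupling argument. We include the proof
because we need a rate strictly larger than $\theta/2$.

\begin{lemma}\label{lem:W}
There is a unique invariant probability measure $\nu$, and it has a finite first
moment. Moreover, there are $r>\theta/2$ and $C$ such that, for all $n\ge1$,
\[
W_1(\rho_n,\nu)\le C\Big(\gamma_n+e^{-r\Gamma_n}\int|x-y|\,\nu(dy)\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1 (existence and uniqueness).} Let $D_t=X_t(x)-X_t(y)$. By It\^o's
formula and Hypothesis \ref{H5}, the drift of $|D_t|^2$ is at most
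$(-2\bar b+2\bar c_1+\bar c_2)|D_t|^2=-\theta|D_t|^2$. So $e^{\theta t}|D_t|^2$ is
a non-negative local supermartingale, and
\begin{equation}\label{contr}
\E|X_t(x)-X_t(y)|\le e^{-\frac\theta2t}|x-y|.
\end{equation}
Thus $\rho\mapsto\rho P_1$ is a strict contraction of the space of probability
measures with finite first moment, which is complete for $W_1$. Let $\nu$ be its
fixed point. For every $t$, $\nu P_t$ is also a fixed point, so $\nu P_t=\nu$.

If $f$ is bounded and Lipschitz, \eqref{contr} gives $P_tf(y)\to\nu(f)$ for every
$y$ as $t\to\infty$. Any invariant probability measure $\nu'$ therefore satisfies
$\nu'(f)=\nu'(P_tf)\to\nu(f)$. Hence $\nu'=\nu$.

\textbf{Step 2 (one step).} Let $L$ be the Lipschitz constant of $b$, and let
$\kappa=\bar b-\bar c_1=(\theta+\bar c_2)/2$. By Lemma \ref{lem:good} (B),
$\kappa>\theta/2$. Hypothesis \ref{H5} and the inequality $\sqrt{1+t}\le1+t/2$
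give
\begin{align}
\E|\Phi_n(y)-\Phi_n(y')|
&\le\Big(\sqrt{1-2\bar b\gamma_n+L^2\gamma_n^2}+\bar c_1\gamma_n\Big)|y-y'|
\nonumber\\
&\le(1-\kappa\gamma_n+L^2\gamma_n^2)|y-y'|.\label{stepcontr}
\end{align}
Let $Y$ solve \eqref{sde} with the same $N$ and with an initial value
$Y_0\sim\nu$ independent of $N$. Since $Y$ is stationary,
$\E|Y_t-Y_s|\le(\nu(|b|)+\bar c_1)|t-s|$. We compare the drifts and the retained
jumps, and bound the discarded jumps by $\bar c$. This yields
\begin{align}
\E|Y_{\Gamma_n}-\Phi_n(Y_{\Gamma_{n-1}})|
&\le(L+\bar c_1)\int_{\Gamma_{n-1}}^{\Gamma_n}\E|Y_s-Y_{\Gamma_{n-1}}|\,ds
+\gamma_n\sqrt{\varepsilon_{M(\gamma_n)}}\nonumber\\
&\le C\gamma_n^2.\label{steperr}
\end{align}

\textbf{Step 3 (iteration).} Put $w_n=\E|\Xb_n-Y_{\Gamma_n}|$. Then
$W_1(\rho_n,\nu)\le w_n$ and $w_0=\int|x-y|\,\nu(dy)$. The map $\Phi_n$ is
independent of $(\Xb_{n-1},Y_{\Gamma_{n-1}})$, so \eqref{stepcontr} and
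\eqref{steperr} give
\[
w_n\le(1-\kappa\gamma_n+L^2\gamma_n^2)w_{n-1}+C\gamma_n^2.
\]
We apply Lemma \ref{lem:num} (B) with $m=0$ and any $r\in(\theta/2,\kappa)$.
\end{proof}

\subsection{Regularity of the law of the scheme}

\begin{proposition}\label{prop:dec}
For every $k$ there is a constant $C$ such that, for all $x$ and all $n\ge1$, we
can write $\rho_n=p_n+q_n$ with non-negative measures satisfying
\[
\|p_n\|_k\le C,\qquad q_n(1)\le C\gamma_n.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 (splitting one step).} Take $C_k$ from Lemma \ref{lem:other}. Then
set $\lambda=C_k+1+\theta$, and take $\psi$ from Lemma \ref{lem:good} (A). By
Lemma \ref{lem:good} (B), we can fix $m\ge1$ such that $\gamma_n\le1/C_k$ and
$\operatorname{supp}\psi\subset B_{M(\gamma_n)}$ for all $n>m$.

Let $n>m$. The marks $z$ entering $\Phi_n$ form a Poisson point process with
intensity $\gamma_n\mathbf 1_{B_{M(\gamma_n)}}\mu$. In law, this process is the
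superposition of two independent Poisson point processes with intensities
\[
\gamma_n\psi\mu\qquad\text{and}\qquad
\gamma_n\mu',\quad\mu'=(\mathbf 1_{B_{M(\gamma_n)}}-\psi)\mu.
\]
Call the points of the first one regularizing, and let $J'$ be their number. It is
a Poisson variable with mean $\lambda\gamma_n$. Let $\Psi$ and $G$ be the map and
the event which Lemma \ref{lem:other} associates with the second one. We split the
transition kernel of the $n$-th step as $\Pb_n^1+\Pb_n^2+\Pb_n^3$, where
$\Pb_n^if(y)=\E[\mathbf 1_{\Omega_i}f(\Phi_n(y))]$ and
\[
\Omega_1=\{J'\ge1\},\qquad\Omega_2=\{J'=0\}\cap G,\qquad
\Omega_3=\{J'=0\}\cap G^c.
\]

Given $J'$, the regularizing points may be taken independent with law
$\lambda^{-1}\psi\mu$. On $\Omega_1$, condition on $J'$ and on all the marks except
the first regularizing one, say $Z$. Then $\Phi_n(y)=v+c(Z,y)$ with $v$ fixed.
Since $\Prob(\Omega_1)\le\lambda\gamma_n$, Lemma \ref{lem:good} (A) gives a
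constant $K$ such that
\begin{equation}\label{k1}
\|\rho\Pb_n^1\|_k\le K\gamma_n\quad\text{for every probability measure }\rho.
\end{equation}
On $\{J'=0\}$ we have $\Phi_n=\Psi$, and this event is independent of $(\Psi,G)$.
By Lemma \ref{lem:other} and the choice of $\lambda$, for every finite measure
$\rho$,
\begin{equation}\label{k2}
\|\rho\Pb_n^2\|_k\le e^{-\lambda\gamma_n}(1+C_k\gamma_n)\|\rho\|_k
\le e^{-\gamma_n}\|\rho\|_k.
\end{equation}
Finally,
\begin{equation}\label{k3}
\Prob(\Omega_2)\le e^{-\lambda\gamma_n},\qquad\Prob(\Omega_3)\le C_k\gamma_n^2.
\end{equation}

\textbf{Step 2 (the recursion).} For $1\le n\le m$ put $p_n=0$ and $q_n=\rho_n$.
For these $n$ we have $q_n(1)=1\le\gamma_n/\gamma_m$. For $n>m$ put
\[
p_n=p_{n-1}\Pb_n^2+\rho_{n-1}\Pb_n^1,\qquad
q_n=q_{n-1}\Pb_n^2+\rho_{n-1}\Pb_n^3.
\]
By induction, $p_n+q_n=\rho_n$. From \eqref{k1}, \eqref{k2} and \eqref{k3},
\[
\|p_n\|_k\le e^{-\gamma_n}\|p_{n-1}\|_k+K\gamma_n,\qquad
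q_n(1)\le e^{-\lambda\gamma_n}q_{n-1}(1)+C_k\gamma_n^2.
\]
Since $\gamma_n\le2(1-e^{-\gamma_n})$, the first inequality gives
$\|p_n\|_k\le2K$ by induction. In the second one we use
$e^{-\lambda\gamma_n}\le1-\lambda\gamma_n+\lambda^2\gamma_n^2$. Lemma
\ref{lem:num}, with $\kappa=\lambda$ and $r=\theta/2$, then gives
$q_n(1)\le C(\gamma_n+e^{-\frac\theta2\Gamma_n})\le C\gamma_n$.
\end{proof}

\subsection{Conclusion}

Existence and uniqueness of $\nu$ were proved in Lemma \ref{lem:W}. Let
$r>\theta/2$ be the rate in that lemma, and let $w_0=\int|x-y|\,\nu(dy)$. Given
$\varepsilon>0$, choose $k$ so large that
\[
\frac1k\le\varepsilon\qquad\text{and}\qquad r-\frac{\theta}{2k}\ge\frac\theta2.
\]
By Lemma \ref{lem:W} and Proposition \ref{prop:dec}, we may apply Lemma
\ref{lem:smooth}. With $\delta=\gamma_n^{1/k}$ it gives
\[
d_{TV}(\rho_n,\nu)\le
C\big(\gamma_n+\gamma_n^{1-1/k}+\gamma_n^{-1/k}e^{-r\Gamma_n}w_0\big).
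\]
The first two terms are at most $\gamma_n^{1-\varepsilon}$, because
$\gamma_n\le1$. By Lemma \ref{lem:num} (A),
$\gamma_n^{-1}\le Ce^{\frac\theta2\Gamma_n}$, so the third term is at most
$Ce^{-\frac\theta2\Gamma_n}w_0$. This proves Theorem \ref{main}.\qed

\section{Appendix: a numerical lemma}

The following is a recursive form of the estimates on decreasing steps used in
\cite{PP,BQ}.

\begin{lemma}\label{lem:num}
Assume Hypothesis \ref{H6}, and let $r>\overline\omega$.

\textbf{(A)} There is $C$ such that $e^{-r\Gamma_n}\le C\gamma_n$ for all $n\ge1$.

\textbf{(B)} Let $\kappa>r$, $K\ge0$ and $m\ge0$. Suppose that $(u_n)_{n\ge m}$ is
non-negative and that
\[
u_n\le(1-\kappa\gamma_n+K\gamma_n^2)u_{n-1}+K\gamma_n^2\qquad(n>m).
\]
Then $u_n\le C(\gamma_n+u_me^{-r\Gamma_n})$ for all $n>m$, where $C$ depends only
on $r,\kappa,K,m$ and the steps.
\end{lemma}

\begin{proof}
Fix $\omega\in(\overline\omega,r)$. For all large $n$,
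\begin{equation}\label{steps}
\gamma_{n-1}\le(1+\omega\gamma_n)\gamma_n.
\end{equation}

\textbf{(A)} By \eqref{steps}, $\gamma_{n-1}\le e^{r\gamma_n}\gamma_n$ for large
$n$. So the positive sequence $\gamma_ne^{r\Gamma_n}$ is eventually
non-decreasing, and hence bounded away from zero.

\textbf{(B)} Choose $m'>m$ such that \eqref{steps}, $K\gamma_n\le\kappa-r$ and
$r\gamma_n\le1$ hold for all $n>m'$. For such $n$,
\[
u_n\le(1-r\gamma_n)u_{n-1}+K\gamma_n^2,\qquad
(1-r\gamma_n)\gamma_{n-1}\le\gamma_n-(r-\omega)\gamma_n^2.
\]
With $K'=K/(r-\omega)$, these two inequalities give
\[
u_n-K'\gamma_n\le(1-r\gamma_n)(u_{n-1}-K'\gamma_{n-1}).
\]
Hence $u_n\le K'\gamma_n+e^{-r(\Gamma_n-\Gamma_{m'})}u_{m'}$ for $n>m'$. For the
finitely many indices $m<n\le m'$, the recursion gives $u_n\le C(1+u_m)$. So
$u_n\le K'\gamma_n+C(1+u_m)e^{-r\Gamma_n}$ for all $n>m$, and (A) finishes the
proof.
\end{proof}

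\end{document}
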